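\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}\newcommand{\fq}{\mathfrak q}
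\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ad}{Ad}
\newcommand{\tRep}[1]{#1\text{--}\Rep}

\begin{document}
\title[Realizability in odd dimension]{Conformal Net Realizability of Weakly
Group-Theoretical Categories of Odd Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every weakly group-theoretical unitary modular tensor category whose
dimension is not divisible by four is the representation category of a completely
rational conformal net on two-dimensional Minkowski space. As a consequence, every
weakly group-theoretical unitary fusion category of odd dimension is a category of
topological defects of a unitary conformal field theory with a unique vacuum.

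More generally, we realize every gauging of a pointed unitary modular tensor
category in which the gauge group permutes the simple objects, up to charge
conjugation, through a group of odd order. The nets are extensions of orbifolds of
nets associated with indefinite lattices. They are in general not chiral, and their
chiral parts need not be rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representations of a completely rational conformal net form a unitary modular
tensor category (UMTC) \cite{KLM}. The \emph{reconstruction program} asks whether
every UMTC is obtained in this way. For Drinfel'd centers, a positive answer would
place every unitary fusion category, and with it every finite depth subfactor,
inside conformal field theory.

Progress has come one family at a time. Pointed categories are realized by lattices.
Bischoff realized the generalized metaplectic categories and the centers of the
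Tambara--Yamagami categories of even rank \cite{Bi}. Evans and Gannon realized all
twisted doubles of finite groups \cite{EG1} and the centers of all Tambara--Yamagami
categories \cite{EG2}. Gannon and Riesen treated orbifolds by groups which fix all
sectors of a pointed theory, and certain fixed-point free actions of nilpotent groups
\cite{GRi}; see also \cite{GLM}. The Haagerup center was realized recently by Huang
\cite{Hu}.

Apart from the last one, all these categories are \emph{weakly group-theoretical},
that is, Morita equivalent to iterated group extensions of the trivial category
\cite{ENO2}. No fusion category of integer dimension is known which is not of this
kind. Centers of nilpotent categories are named as a goal in \cite[Section 3.2]{Bi}.
The weakly group-theoretical case is posed in \cite{EG1}, where it is described as
out of reach. On the side of fusion categories the problem takes the following form.

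\begin{question}[\cite{GRa}]\label{quest}
Is every unitary fusion category a symmetry of a unitary two-dimensional conformal
field theory with a unique vacuum?
\end{question}

We answer this for all weakly group-theoretical categories of odd dimension, working
with nets on two-dimensional Minkowski space.

\begin{thm}[Corollary \ref{cor:wgt}]
Every weakly group-theoretical UMTC whose dimension is not divisible by $4$ is the
representation category of a completely rational conformal net on Minkowski space.
\end{thm}

\begin{thm}[Corollary \ref{cor:defects}]
Every weakly group-theoretical unitary fusion category of odd dimension is a category
of topological solitons of a conformal net on Minkowski space with a unique vacuum and
trivial representation category.
\end{thm}

This applies to all nilpotent unitary fusion categories of odd dimension. By the
categorical Burnside theorem \cite{ENO2}, it also applies to \emph{all} unitary fusion
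categories of dimension $p^aq^b$ with $p,q$ odd primes. Both statements come from a
result on gaugings of the pointed UMTC $\cC(A,q)$ of a metric group $(A,q)$.

\begin{thm}[Theorem \ref{thm:main}]
Let $\cC$ be a gauging of $\cC(A,q)$ by a finite group $G$ whose image in
$O(A,q)/\{\pm1\}$ has odd order. Then $\cC$ is the representation category of a
completely rational conformal net on Minkowski space.
\end{thm}

Twisted doubles are the case $A=0$, and generalized metaplectic categories are the
case where $G=\ZZ_2$ acts by $-1$.

In Section \ref{sec:lift} we show that every action of a group of odd order on a
metric group comes from an even lattice, provided that the lattice may be indefinite.
In Section \ref{sec:nets} we compute the representation category of the net of an
indefinite lattice. The splitting into left and right movers has to be invariant under
the group, and is in general irrational. Thus the theory of extensions of completely
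rational chiral nets does not apply, and we compute the $\mu$-index directly. In
Section \ref{sec:real} we adjust the remaining cohomological data by passing to a
covering group and condensing its kernel. Section \ref{sec:defects} treats defects and
examples.

The covering argument was used for twisted doubles in \cite{EG1}. Section
\ref{sec:lift} belongs to the theory of equivariant Witt groups \cite{Dr,ACH,Mo} and
uses lattices given by trace forms \cite{Ba}; we give a direct proof of what we need.
The nets of indefinite lattices were constructed in \cite{AGT}.

We do not settle the reconstruction problem, and fall short of it in two ways even for
weakly group-theoretical categories. Our nets are in general not chiral, so the
question for nets on the circle is not answered here. Moreover, the lifting theorem
fails for some groups of even order, see Remark \ref{rmk:even}.

\section{Preliminaries}

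\subsection{Metric groups and gauging}\label{ssec:gauging}
A \emph{metric group} $(A,q)$ is a finite abelian group with a quadratic form
$q\colon A\to\CC^\times$ such that $b(x,y)=q(x+y)q(x)^{-1}q(y)^{-1}$ is non-degenerate.
We write $\bar A$ for $(A,q^{-1})$ and $\hat A$ for the Pontryagin dual. Pointed UMTCs
are the categories $\cC(A,q)$. Their braided autoequivalences, up to isomorphism, form
the orthogonal group $O(A,q)$.

Let $\cD=\bigoplus_{g\in G}\cD_g$ be a faithfully graded $G$-crossed braided extension
of $\cD_e=\cC(A,q)$. It determines a \emph{module map} $\rho\colon G\to O(A,q)$. The
equivariantization $\cD^G$ is modular of dimension $|G|^2|A|$, and is called a
\emph{gauging} of $\cC(A,q)$. Conversely, if a modular category $\cC$ contains the
Tannakian category $\Rep(G)$, then its de-equivariantization $\cC_G$ is a $G$-crossed
braided extension of $\cC_G^0$, and $\cC\cong(\cC_G)^G$ \cite{DGNO}. We use two
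structure results.

\begin{thm}[{\cite[Theorem 1.1]{Na}}]\label{thm:natale}
Let $\cC$ be a weakly group-theoretical braided fusion category and $\Rep(G)$ a maximal
Tannakian subcategory. Then $\cC^0_G$ is pointed, or the product of a pointed category
and an Ising category.
\end{thm}

\begin{thm}[{\cite[Theorem 7.12]{ENO1}}]\label{thm:eno}
The $G$-crossed braided extensions of $\cC(A,q)$ correspond to based homotopy classes
of maps from $BG$ to a connected space whose non-trivial homotopy groups are
$\pi_1=O(A,q)$, $\pi_2=A$ and $\pi_3=\CC^\times$. The map induced on $\pi_1$ is the
module map.
\end{thm}

Precomposition with a homomorphism $\pi\colon H\to G$ corresponds to the
\emph{pullback} $\pi^*\cD$. Its homogeneous objects are the pairs $(X,h)$ with
$X\in\cD_{\pi(h)}$. An element $k\in H$ sends $(X,h)$ to $(\pi(k)X,khk^{-1})$, and the
associator and braiding are those of $\cD$.

Unitary structures need no separate attention. A braided equivalence between UMTCs is
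isomorphic to a unitary one \cite{Re}, and a connected commutative separable algebra
in a UMTC is isomorphic to a Q-system \cite{CGGH}.

\subsection{Even lattices}
A \emph{lattice} $L$ is a free abelian group of finite rank with a non-degenerate
symmetric integral bilinear form, \emph{of arbitrary signature}. If $L$ is even, then
$A_L=L^*/L$ with $q_L(a)=e^{\pi i(a,a)}$ is a metric group. Every metric group is of
this form \cite{Ni}.

A \emph{polarization} is an orthogonal decomposition $\fh=\fh_+\oplus\fh_-$ of
$\fh=L\otimes\RR$ into a positive and a negative definite subspace. A finite group of
isometries always preserves a polarization: diagonalize the form with respect to an
invariant inner product.

\subsection{Conformal nets on Minkowski space}\label{ssec:nets}
A \emph{conformal net} $\cB$ is a local, diffeomorphism covariant net of von Neumann
algebras on two-dimensional Minkowski space with positive energy and a unique vacuum,
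as in \cite{KL}. A chiral net is the special case of a net which depends on only one
light ray coordinate. For a bounded interval $I\subset\RR$ we denote by $\cB(I)$ the
algebra of the double cone with base $I$ on the time-zero line.

Let $I_1<I_2<I_3$ be obtained by removing two points from $I$. The net is
\emph{completely rational} if the time-zero net is split and strongly additive, and
\[
\mu(\cB)=[\cB(I)\cap\cB(I_2)':\cB(I_1)\vee\cB(I_3)]<\infty .
\]
By the Bisognano--Wichmann property, the time-zero net then satisfies Haag duality and
modular PCT symmetry. It is therefore a completely rational net on $\RR$ in the sense
of \cite{KLM}. We denote by $\Rep(\cB)$ its category of DHR endomorphisms with finite
statistics, and use the following standard facts. Some of the references are phrased
for chiral nets, but their categorical statements concern only the net on the line.

\begin{enumerate}
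\item[(N1)] If $\cB$ is completely rational, then $\Rep(\cB)$ is a UMTC of dimension
$\mu(\cB)$ \cite[Theorem 33, Corollary 37]{KLM}. Passing to a subnet of index $k$
multiplies the $\mu$-index by $k^2$ \cite[Proposition 24]{KLM}.
\item[(N2)] If $\cB$ is completely rational, then a connected commutative Q-system
$\Theta$ in $\Rep(\cB)$ defines a completely rational conformal net containing $\cB$.
Its representation category is the category $\Rep(\cB)^0_\Theta$ of local modules. The
solitons obtained by $\alpha^+$-induction generate the module category
$\Rep(\cB)_\Theta$ \cite{LR,Lo,BKL,BKLR}.
\item[(N3)] Let a finite group $H$ act faithfully on $\cB$, and let $\cB^H$ be
completely rational. Then $\Rep(\cB^H)$ contains $\Rep(H)$, and
$\tRep H(\cB):=\Rep(\cB^H)_H$ is an $H$-crossed braided extension of $\Rep(\cB)$. On
$\Rep(\cB)$ the group acts by conjugation of endomorphisms. This construction is
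compatible with tensor products of nets and with restriction to subgroups \cite{Mu}.
\end{enumerate}

\section{Lifting group actions from metric groups to lattices}\label{sec:lift}

\subsection{Liftable metric groups}
Let $G$ be a finite group. A \emph{$G$-metric group} is a metric group with an action
of $G$ by isometries.

\begin{defi}
A $G$-metric group is \emph{liftable} if it is equivariantly isometric to $(A_L,q_L)$
for an even lattice $L$ on which $G$ acts by isometries.
\end{defi}

Metric groups with trivial action are liftable. Liftability is preserved by orthogonal
sums, by $A\mapsto\bar A$, and by induction from a subgroup. It is also preserved by
$A\mapsto N^\perp/N$ for a $G$-stable isotropic subgroup $N$, which corresponds to
passing to an even overlattice.

\begin{lem}\label{lem:double}
For every $G$-metric group $A$, the sum $A\oplus\bar A$ is liftable.
\end{lem}

\begin{proof}
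Choose a surjection $\pi\colon P\to A$ from a free $\ZZ G$-module of finite rank, and
let $K$ be its kernel. Fix a $\ZZ$-basis of $P$ which is permuted by $G$. For basis
elements $e\ne e'$ choose rational numbers $\beta(e,e)$ and $\beta(e,e')=\beta(e',e)$
with
\[
e^{2\pi i\beta(e,e)}=q(\pi e),\qquad e^{4\pi i\beta(e,e')}=b(\pi e,\pi e'),
\]
and make these choices constant on $G$-orbits. This defines an invariant symmetric
bilinear form $\beta$ on $P$. It satisfies $e^{2\pi i\beta(x,x)}=q(\pi x)$ and
$e^{4\pi i\beta(x,y)}=b(\pi x,\pi y)$ for all $x,y\in P$.

Write $P^\vee=\Hom(P,\ZZ)$, and equip $L=K\oplus P^\vee$ with the non-degenerate form
\[
\big((x,\xi),(y,\eta)\big)=\xi(y)+\eta(x)+2\beta(x,y).
\]
Since $\beta(k,k)\in\ZZ$ for $k\in K$, the lattice $L$ is even. Since
$2\beta(P,K)\subset\ZZ$, its dual is $P\oplus K^\vee$. Hence $A_L=A\oplus\hat A$, with
quadratic form $(a,\chi)\mapsto\chi(a)q(a)$. The map
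$(x,y)\mapsto(x-y,b(\,\cdot\,,y))$ is an equivariant isometry from $A\oplus\bar A$ onto
this group, because $b(x-y,y)q(x-y)=q(x)q(y)^{-1}$.
\end{proof}

Call two $G$-metric groups $A$ and $B$ \emph{equivalent} if $A\oplus\bar B$ is
liftable. This relation is reflexive by Lemma \ref{lem:double}, and clearly symmetric.
It is transitive because the diagonal of $\bar B\oplus B$ is isotropic in
$A\oplus\bar B\oplus B\oplus\bar C$, with subquotient $A\oplus\bar C$. The classes form
an abelian group $\Omega(G)$ under $\oplus$, and $[A]=0$ if and only if $A$ is
liftable.

If $N\le A$ is $G$-stable and isotropic, then $[A]=[N^\perp/N]$. This follows by
taking the subquotient of $A\oplus\bar A$ with respect to $0\oplus N$.

\subsection{Groups of odd order}
Let $\cS(G)$ be the set of isomorphism classes of non-trivial simple $G$-modules which
admit the structure of a $G$-metric group. For $S\in\cS(G)$, let $m_S(A)$ be the
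multiplicity of $S$ as a composition factor of $A$.

\begin{lem}\label{lem:mult}
Let $|G|$ be odd. Each $S\in\cS(G)$ has a unique structure of a $G$-metric group, up to
isomorphism, and $2[S]=0$. For every $G$-metric group $A$ we have
\begin{equation}\label{eq:mult}
[A]=\sum_{S\in\cS(G)}m_S(A)\,[S]\qquad\text{in }\Omega(G).
\end{equation}
\end{lem}

\begin{proof}
The module $S$ is a vector space over some $\FF_p$, and $E=\End_G(S)$ is a finite
field. Taking adjoints with respect to $b$ defines an involution $*$ on $E$. If $*$
were trivial, then $S$ would be a self-dual absolutely simple $E[G]$-module, so its
Brauer character would be real. A group of odd order has only one real conjugacy
class. By Brauer's permutation lemma, its only real irreducible Brauer character is
the trivial one. Thus $*$ is non-trivial.

Any other invariant non-degenerate symmetric bicharacter on $S$ is $b(ex,y)$ with
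$e=e^*\neq0$. The norm of a finite field is surjective, so $e=uu^*$ for some $u$, and
the two bicharacters are isometric. Two invariant quadratic forms with the same
bicharacter differ by an invariant character of $S$, which is trivial. This proves
uniqueness. In particular $S\cong\bar S$, and so $2[S]=0$.

Replacing $A$ by $N^\perp/N$ removes the composition factors of $N$ and $\hat N$.
Since $S\cong\hat S$, this changes $m_S$ by an even number. To prove \eqref{eq:mult} we
may therefore assume that $A$ has no non-zero $G$-stable isotropic subgroup. We may
also assume that $A$ is a $p$-group.

If $p=2$, averaging over $G$ splits off $A^G$ as an orthogonal summand, which has class
zero. In this case we may thus assume that $A$ has no trivial composition factor.

Let $S\le A$ be a simple submodule. The restriction $b|_S$ is trivial or
non-degenerate. If it is trivial, then $q|_S$ is an invariant character of order at
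most two. Such a character is trivial, because either $p$ is odd or $S$ is a
non-trivial simple module. Then $S$ is isotropic, which is excluded. Hence
$A=S\oplus S^\perp$. By induction, $A$ is an orthogonal sum of simple $G$-metric
groups. Those with trivial action have class zero, and \eqref{eq:mult} follows.
\end{proof}

\begin{lem}\label{lem:cyclic}
If $G$ is cyclic of odd order, then $\Omega(G)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mult} it suffices to treat $S\in\cS(G)$. Let $S$ have characteristic
$p$. A generator of $G$ acts on $S$ with some odd order $m>1$ prime to $p$. Put
$\zeta=e^{2\pi i/m}$, $K=\QQ(\zeta)$ and $k=\QQ(\zeta+\zeta^{-1})$. Then
$S\cong\cO_K/\fp$ for a prime $\fp$ above $p$, with the generator acting by $\zeta$.
Self-duality of $S$ gives $\bar\fp=\fp$. As $\fp$ is unramified, we have
$\fp=\fp_0\cO_K$ for a prime $\fp_0$ of $k$.

Since $\cO_k=\ZZ[\zeta+\zeta^{-1}]$, the different of $k$ is a principal ideal $(d)$.
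The different of $K$ is then $(d\delta)$, where $\delta=\zeta-\zeta^{-1}$. The
extension $K/k$ is ramified at the infinite places, so the norm from the class group
of $K$ to that of $k$ is surjective \cite[Theorem 10.1]{Wa}. Hence there are a
fractional ideal $\fa$ of $K$ and $\alpha\in k^\times$ with
\[
\alpha\,\fa\bar\fa=d^{-1}\fp .
\]
We have no control over the signs of the conjugates of $\alpha$.

Let $L=\fa$, with the form $(x,y)=\Tr_{K/\QQ}(\alpha x\bar y)$. Multiplication by
$\zeta$ is an isometry. For $x\in L$ the element $\alpha x\bar x$ lies in
$d^{-1}\fp_0$, so $(x,x)=2\Tr_{k/\QQ}(\alpha x\bar x)$ is an even integer. The dual
lattice is $(\alpha d\delta\bar\fa)^{-1}$. Since $\delta$ divides $m$, we get
\[
A_L\cong\cO_K/\fp\delta\cong S\oplus\cO_K/\delta .
\]
The two summands have coprime orders and are therefore orthogonal. On the second one
$\zeta^2$ acts trivially, and hence so does $\zeta$. By the uniqueness in Lemma
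\ref{lem:mult} we conclude that $[S]=[A_L]=0$.
\end{proof}

\begin{thm}\label{thm:lift}
If $G$ has odd order, then every $G$-metric group is liftable.
\end{thm}

\begin{proof}
By Artin's induction theorem there are integers $a_C$, indexed by the cyclic subgroups
$C\le G$, such that $|G|\cdot1=\sum_Ca_C\Ind_C^G1$ as characters. Let $S\in\cS(G)$ have
characteristic $p$. Restrict this identity to the $p$-regular elements and multiply it
by the Brauer character of $S$. This gives
\[
|G|\,m_T(S)=\sum_Ca_C\,m_T(\Ind_C^G\Res_CS)\qquad\text{for all }T\in\cS(G).
\]
By \eqref{eq:mult} we obtain $|G|\,[S]=\sum_Ca_C[\Ind_C^G\Res_CS]$ in $\Omega(G)$. Each
term on the right vanishes, by Lemma \ref{lem:cyclic} and because induction preserves
liftability. As $|G|$ is odd and $2[S]=0$, we get $[S]=0$. Now \eqref{eq:mult} shows
that $\Omega(G)=0$.
\end{proof}

\section{Conformal nets associated with indefinite lattices}\label{sec:nets}

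\subsection{The nets}
Let $L$ be an even lattice with a polarization $\fh=\fh_+\oplus\fh_-$. We recall the
construction of its net, see \cite{BMT,DX} for the chiral case and \cite{AGT} in
general.

Let $\cU=\cU_+\otimes\cU_-$ be the Heisenberg net, with left-moving currents indexed by
$\fh_+$ and right-moving currents indexed by $\fh_-$. It is split and strongly
additive. The algebra $\cU(I)$ is generated by the Weyl unitaries $W(f)$ with
$f\in C_c^\infty(I,\fh)$, where
\[
W(f)W(g)=e^{\pi i\int(f',g)}\,W(f+g).
\]
A \emph{step function in $I$} is a smooth real function $\chi$ which goes from $0$ to
$1$ and whose derivative has compact support in $I$. For $a\in\fh$, the formula
\[
\rho^\chi_a(W(g))=e^{2\pi i\int\chi'\,(a,g)}\,W(g)
\]
defines an automorphism of $\cU$ localized in $I$. The unitaries $W((\chi-\chi_1)a)$
are charge transporters. Since $\int\chi'\chi=\frac12$, the statistics operator of
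$\rho^\chi_a$ and $\rho_b^\chi$ is the scalar $e^{\pi i(a,b)}$. This fixes our choice
between the two braidings.

The net $\cB_L\supset\cU$ is a twisted crossed product $\cB_L(I)=\cU(I)\rtimes L$. Here
$\rho^\chi_\lambda$ is implemented by a unitary $V^\chi_\lambda\in\cB_L(I)$. For fixed
$\chi$ these unitaries form a projective representation of $L$ with commutator
$(-1)^{(\lambda,\mu)}$. Changing $\chi$ multiplies $V_\lambda^\chi$ by a charge
transporter. The dual action of the torus $\fh/L^*$ is called the \emph{gauge action}.
On $\cB_L(I)$ it is implemented by the unitaries $W(ga)$, where $g$ is any test
function equal to $1$ on $I$.

Let $\Gamma$ be a finite group of isometries of $L$ preserving the polarization. As in
the chiral case, an extension $\hat\Gamma$ of $\Gamma$ by $\Hom(L,\pm1)$ acts
faithfully on $\cB_L$. An element above $\gamma$ sends $W(f)$ to $W(\gamma f)$ and
$V^\chi_\lambda$ to $\pm V^\chi_{\gamma\lambda}$. We call these automorphisms
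\emph{lifts}.

\subsection{Representation categories}

\begin{prop}\label{prop:lattice}
For every polarization, the net $\cB_L$ is completely rational and $\Rep(\cB_L)$ is
braided equivalent to $\cC(A_L,q_L)$. A lift of $\gamma$ acts on the sectors by the
isometry of $A_L$ induced by $\gamma$.
\end{prop}

\begin{proof}
Write $\cB=\cB_L$. Strong additivity is inherited from $\cU$, because the unitaries
$V_\lambda^\chi$ can be localized in any subinterval.

\emph{Split property.} Let $I_1$ and $I_3$ have disjoint closures. Choose test
functions which equal $1$ on one of these intervals and $0$ on the other. The
corresponding Weyl unitaries implement independent gauge actions on $\cB(I_1)$ and
$\cB(I_3)$. Averaging over $(\fh/L^*)^2$ gives a faithful normal conditional
expectation
\[
\cB(I_1)\vee\cB(I_3)\to\cU(I_1)\vee\cU(I_3),
\]
which on products is the product of the two gauge averages. Composing it with a
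faithful normal product state on $\cU(I_1)\vee\cU(I_3)$ gives a faithful normal product
state on $\cB(I_1)\vee\cB(I_3)$. Hence $\cB$ is split.

\emph{Upper bound for the $\mu$-index.} Let $I_1<I_2<I_3$ subdivide $I$, and put
\[
M=\cU(I)\cap\cU(I_2)',\qquad M_0=\cU(I_1)\vee\cU(I_3),\qquad u_a=W(ga)\quad(a\in\fh).
\]
Here $g\in C_c^\infty(I)$ is a fixed function equal to $1$ near the closure of $I_2$.

The one-particle space of $\cU$ is $H^{1/2}(S^1,\fh)$ modulo constants. By Araki's
lattice theorem \cite{Ar} and duality for intervals \cite{GLW}, the algebra $M$ is
generated by the Weyl unitaries of those functions which vanish outside $I$ and are
constant on $I_2$. Such a function is a sum of some $ga$ and of functions supported in
the closures of $I_1$ and $I_3$. Thus $M$ is generated by $M_0$ and the $u_a$. The
$u_a$ normalize $M_0$, and they form a representation of $\fh$ because $\int g'g=0$.

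Let $\chi_2$ be a step function in $I_2$, and let $\beta_b$ be the restriction of
$\rho_b^{\chi_2}$ to $M$. It fixes $M_0$, and $\beta_b(u_a)=e^{2\pi i(a,b)}u_a$. By
Landstad's theorem \cite{La}, $M$ is the crossed product $M_0\rtimes\fh$ and $\beta$ is
the dual action. The fixed points under a closed subgroup form the crossed product by
its annihilator \cite{Ta}. Since $\cB(I_2)$ is generated by $\cU(I_2)$ and the
$V^{\chi_2}_\lambda$, we get
\[
\cU(I)\cap\cB(I_2)'=M^{\beta(L)}=M_0\vee\{u_a:a\in L^*\}'' .
\]

The algebra $R=\cB(I)\cap\cB(I_2)'$ is gauge invariant, and it contains the
$V^{\chi_1}_\lambda$ for a step function $\chi_1$ in $I_1$. By Fourier expansion, it is
generated by these unitaries and $\cU(I)\cap\cB(I_2)'$. Hence $R$ is generated by
$N=\cB(I_1)\vee\cB(I_3)$ and the $u_a$ with $a\in L^*$, and these $u_a$ normalize $N$.
Write $g=\chi_1-\chi_3$ with step functions in $I_1$ and $I_3$. For $\lambda\in L$, the
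unitary $u_\lambda$ is a multiple of $V_\lambda^{\chi_1}(V_\lambda^{\chi_3})^*$ and so
lies in $N$. Therefore $R=\sum_{a\in A_L}Nu_a$ and $\mu(\cB)\le|A_L|$. In particular,
$\cB$ is completely rational.

\emph{Sectors.} Fix a step function $\chi$ and $a\in L^*$. Define $\rho_a$ on $\cB(J)$
as $\Ad W(ga)$, where $g$ is a test function which agrees with $\chi$ up to a point to
the right of both $J$ and the step. By locality this does not depend on $g$.

To the left of the step, $\rho_a$ is trivial. To the right of the step it is the gauge
transformation by $\pm a$, which is trivial because $a\in L^*$. So $\rho_a$ is a
localized automorphism of $\cB$ extending $\rho_a^\chi$, and it has the same charge
transporters. Consequently $\rho_a\rho_b=\rho_{a+b}$, the twist of $\rho_a$ is
$q_L(a)$, and the monodromy of $\rho_a$ with $\rho_b$ is $e^{2\pi i(a,b)}$.

The monodromies distinguish the classes in $A_L$, so there are at least $|A_L|$
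inequivalent sectors among the $\rho_a$. By (N1) and the bound on $\mu(\cB)$, there are
exactly $|A_L|$ and they exhaust the irreducible sectors. This identifies $\Rep(\cB)$
with $\cC(A_L,q_L)$. A lift of $\gamma$ conjugates $\rho_a$ into $\rho_{\gamma a}$.
\end{proof}

\begin{prop}\label{prop:orbifold}
If $H$ is a finite group of lifts, then $\cB_L^H$ is completely rational.
\end{prop}

\begin{proof}
The split property passes to subnets, and the $\mu$-index is finite by (N1). It remains
to prove strong additivity.

The group $H$ acts on each of the chiral nets $\cU_\pm$. Their fixed point nets are
strongly additive \cite{Xu}, \cite[Lemma 23]{Lo}. Hence so is
$\cU_0=\cU_+^H\otimes\cU_-^H\subset\cB_L^H$. Let $I_1$ and $I_2$ be obtained by removing
a point from $I$. The finite index inclusion $\cU_0(I)\subset\cU(I)$ has a finite
Pimsner--Popa basis in $\cU(I_1)$ \cite{LR}. The unitaries $V^\chi_\lambda$ can also be
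chosen in $\cB_L(I_1)$. So the span of $\cU_0(I)\,\cB_L(I_1)$ is $\sigma$-weakly dense
in $\cB_L(I)$.

Averaging over $H$ is normal and $\cU_0(I)$-linear. Therefore the span of
$\cU_0(I)\,\cB^H_L(I_1)$ is $\sigma$-weakly dense in $\cB_L^H(I)$. Since
$\cU_0(I)=\cU_0(I_1)\vee\cU_0(I_2)$, this span lies in
$\cB_L^H(I_1)\vee\cB_L^H(I_2)$.
\end{proof}

\section{Realization of gaugings}\label{sec:real}

\subsection{Passing to a covering group}
We first show that only the module map of a gauging matters for its realizability.

\begin{lem}\label{lem:inflation}
Let $\cD$ and $\cE$ be $H$-crossed braided extensions of $\cC(A,q)$ with the same module
map. Then there is a surjection of finite groups $\pi\colon H'\to H$ such that
$\pi^*\cD$ and $\pi^*\cE$ are equivalent.
\end{lem}

\begin{proof}
Let $M$ be a finite $H$-module and $r\geq2$. Write $H$ as a quotient of a finitely
generated free profinite group. Such a group has cohomological dimension at most one
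\cite{Se}, and its cohomology is the direct limit of the cohomology of its finite
quotients. So every class in $H^r(H,M)$ vanishes after inflation to some finite group.
The same holds for $M=\CC^\times$, since every class then comes from the $|H|$-th roots
of unity.

By Theorem \ref{thm:eno}, the first obstruction to a homotopy between the classifying
maps of $\cD$ and $\cE$ lies in $H^2(H,A)$. After inflation it vanishes. The only
remaining obstruction lies in the third cohomology with coefficients in $\CC^\times$,
and vanishes after a second inflation.
\end{proof}

\begin{lem}\label{lem:condense}
Let $\cD$ be a $G$-crossed braided extension of $\cC(A,q)$, and $\pi\colon H\to G$ a
surjection of finite groups. Then $(\pi^*\cD)^H$ contains a connected commutative
separable algebra whose category of local modules is $\cD^G$.
\end{lem}

\begin{proof}
Let $N=\ker\pi$. The objects $(\mathbf 1,n)$ with $n\in N$ span a copy of $\Hilb_N$ in
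$\pi^*\cD$. Let $\Theta=\bigoplus_{n\in N}(\mathbf 1,n)$ be the group algebra, made
$H$-equivariant by conjugation. It is connected and separable. It is commutative
because the braiding sends $n\otimes n'$ to $nn'n^{-1}\otimes n$.

The functor $\cD_g\ni X\mapsto\bigoplus_{\pi(h)=g}(X,h)$ is an $H$-equivariant tensor
equivalence from $\cD$ to the category of $\Theta$-modules in $\pi^*\cD$. Here $H$ acts
on $\cD$ through $G$. So the $\Theta$-modules in $(\pi^*\cD)^H$ form the category
$\cD^H$.

As $N$ acts trivially on $\cD$, the equivariant structure of an object of $\cD^H$
restricts to an action of $N$ on the underlying object. The double braiding with the
summand $(\mathbf 1,n)$, followed by the module action, differs from the module action
exactly by the action of $n$. Hence a module is local if and only if $N$ acts
trivially on it. These objects form $\cD^G$, and their braiding is the one induced by
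the crossed braiding of $\cD$.
\end{proof}

\begin{prop}\label{prop:gauge}
Let $\cD$ be a $G$-crossed braided extension of $\cC(A_L,q_L)$ with module map $\rho$.
Assume that $\rho(G)$ is contained in the image of a finite group $\Gamma$ of isometries
of $L$. Then $\cD^G$ is the representation category of a completely rational conformal
net.
\end{prop}

\begin{proof}
Choose a $\Gamma$-invariant polarization, and let $\cE=\tRep{\hat\Gamma}(\cB_L)$. By
Propositions \ref{prop:lattice} and \ref{prop:orbifold} and (N3), this is a
$\hat\Gamma$-crossed braided extension of $\cC(A_L,q_L)$ whose module map is the natural
one.

Let $H$ be the fiber product of $G$ and $\hat\Gamma$ over $O(A_L,q_L)$, with projections
$\pi\colon H\to G$ and $\sigma\colon H\to\hat\Gamma$. By assumption $\pi$ is surjective.
The extensions $\pi^*\cD$ and $\sigma^*\cE$ have the same module map. By Lemma
\ref{lem:inflation}, after replacing $H$ by a finite cover we may assume that
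$\pi^*\cD\cong\sigma^*\cE$.

Next we make the action of $H$ faithful. Let $\cV_0$ be the tensor product of copies of
$\cB_{E_8}$ indexed by $H$, with $H$ permuting the factors. Then
$\tRep H(\cV_0)\cong\Hilb_H^\omega$ for a class $\omega\in H^3(H,\CC^\times)$. For the
diagonal action on $\cV=\cV_0^{\otimes|H|}$ the class is $\omega^{|H|}=1$, so
$\tRep H(\cV)\cong\Hilb_H$.

Embed $H$ into $\hat\Gamma\times H$ as the graph of $\sigma$. Then $H$ acts faithfully
by lifts on $\cB_L\otimes\cV$, which is the net of a lattice $L\oplus E_8^r$. By (N3),
the category $\tRep H(\cB_L\otimes\cV)$ is the restriction of $\cE\boxtimes\Hilb_H$ to
this graph, and this restriction is $\sigma^*\cE$. Therefore
\[
\Rep\big((\cB_L\otimes\cV)^H\big)\cong(\sigma^*\cE)^H\cong(\pi^*\cD)^H .
\]
By (N2), the algebra of Lemma \ref{lem:condense} defines a completely rational extension
of this net with representation category $\cD^G$.
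\end{proof}

\subsection{The reconstruction theorem}

\begin{thm}\label{thm:main}
Let $\cD$ be a $G$-crossed braided extension of $\cC(A,q)$ such that the image of $G$
in $O(A,q)/\{\pm1\}$ has odd order. Then there is a completely rational conformal net
$\cB$ on Minkowski space such that $\Rep(\cB)$ is braided equivalent to $\cD^G$.
\end{thm}

\begin{proof}
The subgroup $\{\pm1\}$ is central. By the Schur--Zassenhaus theorem, the image of the
module map is contained in $G_0\cdot\{\pm1\}$ for a subgroup $G_0\le O(A,q)$ of odd
order. By Theorem \ref{thm:lift}, $(A,q)$ with its $G_0$-action is the discriminant
form of an even lattice $L$ with $G_0$-action. Apply Proposition \ref{prop:gauge} to
the group $\Gamma$ generated by $G_0$ and $-1$.
\end{proof}

\begin{cor}\label{cor:wgt}
Let $\cC$ be a weakly group-theoretical UMTC whose dimension is not divisible by $4$.
Then $\cC$ is the representation category of a completely rational conformal net on
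Minkowski space.
\end{cor}

\begin{proof}
Let $\Rep(G)\subset\cC$ be a maximal Tannakian subcategory. Then
$\dim\cC=|G|^2\dim\cC_G^0$, and $\dim\cC_G^0$ is an integer by Theorem
\ref{thm:natale}. So $|G|$ is odd. An Ising category has dimension $4$, so $\cC_G^0$ is
pointed. Now apply Theorem \ref{thm:main} to $\cD=\cC_G$.
\end{proof}

\section{Defects and examples}\label{sec:defects}

\subsection{Fusion categories as symmetries}
We call a soliton \emph{topological} if it is $\alpha$-induced from a representation
of a subnet which contains the stress-energy tensor. Such solitons describe defects
which are transparent for that subnet, see \cite{BKLR}.

\begin{cor}\label{cor:defects}
Let $\cF$ be a weakly group-theoretical unitary fusion category of odd dimension. Then
there is a conformal net $\cB'$ on Minkowski space, with a unique vacuum and trivial
representation category, such that $\cF$ is tensor equivalent to a full category of
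topological solitons of $\cB'$.
\end{cor}

\begin{proof}
The center $Z(\cF)$ is weakly group-theoretical \cite{ENO2} and has odd dimension
$(\dim\cF)^2$. By Corollary \ref{cor:wgt} it is $\Rep(\cB)$ for a completely rational
conformal net $\cB$. Let $\Theta$ be the canonical Lagrangian algebra of $Z(\cF)$. Its
module category is $\cF$, and its category of local modules is trivial \cite{DMNO}. By
(N2), the extension $\cB'\supset\cB$ defined by $\Theta$ has the stated properties.
\end{proof}

In particular, every finite depth subfactor whose even part is of this kind is given by
a Q-system of topological solitons of $\cB'$.

\subsection{Examples}

\begin{example}
Let $p$ be an odd prime, and let $n>1$ be an odd divisor of $p+1$. Consider
$A=\FF_{p^2}$ with $q(x)=\exp(2\pi i\,x^{p+1}/p)$. The group $\ZZ_n$ of $n$-th roots of
unity in $\FF_{p^2}$ acts on $A$ by isometries without non-zero fixed points. The
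obstruction groups $H^3(\ZZ_n,A)$ and $H^4(\ZZ_n,\CC^\times)$ vanish, so crossed
extensions with this module map exist. Each non-trivial graded component has a single
simple object, of dimension $p$. These objects are analogues of order $n$ of the
Kramers--Wannier defect. By Corollary \ref{cor:defects}, all these extensions act on
conformal nets.

Take $n=15$ and $p=29$. Then $\zeta-\zeta^{-1}$ is a unit, so the lattice $L$ of Lemma
\ref{lem:cyclic} has rank $8$ and discriminant form $(A,q)$. The normalized Gauss sum of
$q$ is $-1$. By Milgram's formula, $L$ has signature $(6,2)$ or $(2,6)$. The invariant
polarization groups together eigenplanes of $\zeta$. Since $L\otimes\QQ$ is an
irreducible representation, neither $\fh_+$ nor $\fh_-$ contains a non-zero lattice
vector. The chiral parts of $\cB_L$ are thus Heisenberg nets. They are not rational,
although $\cB_L$ has only $29^2$ irreducible sectors.
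\end{example}

\begin{rmk}\label{rmk:even}
Proposition \ref{prop:gauge} holds for all finite groups, but Theorem \ref{thm:lift}
does not. Let $G$ be the dihedral group of order $2\cdot163$. It acts on
$K=\QQ(\zeta_{163})$, and this representation is absolutely irreducible over the real
subfield $k$. For a prime $\fq$ of $k$ not dividing $2\cdot163$, the module
$S_\fq=\cO_K/\fq\cO_K$ is a simple $G$-metric group.

If $G$ acts on a lattice $L$, then the corresponding isotypic part of $L\otimes\QQ$ is
$K\otimes_kU$ for a quadratic space $U$ over $k$. The multiplicity of $S_\fq$ in $A_L$
is congruent modulo $2$ to the valuation of $\det U$ at $\fq$. The primes of $k$ above
$2$ and $163$ are principal. So if $S_\fq$ is liftable, then $\fq$ is a square in the
class group of $k$. This class group has even order \cite{Wa}, and hence some $S_\fq$
is not liftable.

We do not know whether the gaugings of $\cC(S_\fq)$ by $G$ for such $\fq$ are realized
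by conformal nets. They are solvable, and seem to be good test cases for Question
\ref{quest}.
\end{rmk}

\end{document}
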